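\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\hirr}{\mathrm{HIrr}}
\numberwithin{equation}{section}

\begin{document}

\title[Rotations and the Euler characteristic of $\irr_{d,n}$]{Rotations and the Euler characteristic of the space of\\ real irreducible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Write $\irr_{d,n}$ for the space of real polynomials in $n$ variables which have total degree $d$ and are irreducible over $\RR$, taken up to nonzero scalar multiples. Hyde \cite{hyde} found that its compactly supported Euler characteristic $\chi_c$ can be read off from the \textit{balanced binary expansion}
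\begin{equation}
\label{eqn balanced}
    n = \sum_{k\geq 0} b_k2^k = (2^{k_{2r}} - 2^{k_{2r-1}}) + \cdots + (2^{k_2} - 2^{k_1}), \qquad 0 \leq k_1 < k_2 < \cdots < k_{2r}.
\end{equation}
Here $b_{k_i} = (-1)^i$ and all other $b_k$ are zero. Each bracket is the value of one maximal run of ones in the ordinary binary expansion of $n$, so every $n \geq 1$ has exactly one such expression. We give a short geometric proof of Hyde's formula.

\begin{thm}[Hyde]
\label{thm main intro}
For all integers $d, n \geq 1$, with $b_k$ as in \eqref{eqn balanced},
\[
    \chi_c(\irr_{d,n}) = \begin{cases} b_k & \text{if } d = 2^k,\\ 0 & \text{if $d$ is not a power of $2$.}\end{cases}
\]
\end{thm}

\begin{example}
Consider $\irr_{2,2}$, the space of irreducible conics in the plane. Rotations about the origin act on it, and the conics which move contribute nothing to $\chi_c$ because they move in circles. The ones which stay fixed are $x^2 + y^2 + a$ with $a \in \RR$. Under $u = x^2 + y^2$ these become the points $u + a$ of $\irr_{1,1} \cong \RR$. Hence $\chi_c(\irr_{2,2}) = -1$, in agreement with $2 = 2^2 - 2^1$.
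\end{example}

Our proof carries out this example in general. Let $\hirr_{d,n} \subseteq \irr_{d,n}$ be the subspace of homogeneous polynomials, and declare both spaces empty when $d$ is not an integer.

\begin{thm}[Halving]
\label{thm halving intro}
For all integers $d \geq 1$ and $m \geq 0$,
\[
    \chi_c(\irr_{d,2m}) = \chi_c(\irr_{d/2,m}) \qquad\text{and}\qquad \chi_c(\hirr_{d,2m}) = \chi_c(\hirr_{d/2,m}).
\]
\end{thm}

When $n$ is even we apply the first identity. When $n$ is odd we homogenize, which makes the number of variables even, and apply the second. Either step removes the last binary digit of $n$, and this is why the binary expansion appears in Theorem \ref{thm main intro}.

The proof in \cite{hyde} is indirect. It stratifies the space of all polynomials by factorization type and applies Macdonald's formula for symmetric products to obtain an infinite product. It then compares this product with one coming from point counts over finite fields, and evaluates it using Lucas's theorem on binomial coefficients. Asvin G and O'Desky \cite[Cor.~8.7]{GO} return to the formula in their work on motivic classes of irreducible hypersurfaces, where the same kind of stratification is inverted by means of $\lambda$-rings and plethysm. The argument below uses none of these tools. It works on the irreducible locus itself, and its only topological input is that $\chi_c$ is additive and changes sign under multiplication by an open interval.

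The principle that Euler characteristics localize to the fixed points of a torus is classical; Lemma \ref{lem cancel} is an instance, which we prove directly. Lawson and Yau \cite{LY} and Elizondo \cite{elizondo} applied the principle to complex Chow varieties. Closer to our setting, Illmer and Netzer \cite[\S 5]{IN} rotate pairs of variables to compute Euler characteristics of spaces of nonnegative forms which are not sums of squares. What we add is the observation that for irreducible polynomials the fixed locus is a smaller space of the same kind, so that localization can be repeated until no variables remain.

\subsection{Organization}
Section \ref{sec spaces} fixes the topological conventions. Section \ref{sec halving} proves the halving theorem, and Section \ref{sec conclusion} deduces Theorem \ref{thm main intro} from it.

\section{Spaces of irreducible polynomials}
\label{sec spaces}

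This section records the standard facts that we use. As in \cite{hyde}, we put
\[
    \chi_c(X) := \sum_{k\geq 0} (-1)^k\dim_\QQ H^k_c(X,\QQ).
\]
Let $X$ be a locally closed semialgebraic subset of a real projective space, and let $Y \subseteq X$ be closed and semialgebraic. Then $\chi_c(X)$ is finite, depends only on the homeomorphism type of $X$, and satisfies
\begin{equation}
\label{eqn rules}
    \chi_c(X) = \chi_c(Y) + \chi_c(X \setminus Y), \qquad \chi_c\big((0,\pi) \times X\big) = -\chi_c(X).
\end{equation}
These facts follow from semialgebraic triangulation \cite[Ch.~9]{BCR}, together with the long exact sequence and the K\"unneth formula for $H^*_c$ \cite[Chs.~II, III]{bredon}.

For $n \geq 0$, let $V_{d,n}$ be the vector space of real polynomials of degree at most $d$ in $n$ variables. Then $\irr_{d,n}$ is the subspace of $\PP(V_{d,n})$ obtained by deleting $\PP(V_{d-1,n})$ and the images of the multiplication maps
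\[
    \PP(V_{a,n}) \times \PP(V_{d-a,n}) \longrightarrow \PP(V_{d,n}), \qquad 0 < a < d.
\]
The deleted sets are compact, and they are semialgebraic by the Tarski--Seidenberg theorem \cite[Ch.~2]{BCR}. So $\irr_{d,n}$ is open and semialgebraic. Every space to which we apply \eqref{eqn rules} is cut out of some $\irr_{d,n}$ by linear equations and inequations in the coefficients, and is therefore locally closed and semialgebraic.

\section{Halving the number of variables}
\label{sec halving}

In this section we show that only rotation invariant polynomials contribute to $\chi_c$, after first determining which of them are irreducible. Name the $2m$ variables $x_1, y_1, \ldots, x_m, y_m$, and put $z_j = x_j + iy_j$ and $\bar z_j = x_j - iy_j$. Each real polynomial $f$ has a unique expansion
\begin{equation}
\label{eqn expansion}
    f = \sum_{\alpha,\beta} c_{\alpha\beta}(f)\,z^\alpha \bar z^\beta, \qquad c_{\beta\alpha}(f) = \overline{c_{\alpha\beta}(f)},
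\end{equation}
where $\alpha$ and $\beta$ run over $m$-tuples of nonnegative integers.

\begin{defn}
For $g \in \RR[u_1, \ldots, u_m]$ let
\[
    g^* := g(x_1^2 + y_1^2, \ldots, x_m^2 + y_m^2) = g(z_1\bar z_1, \ldots, z_m\bar z_m).
\]
Polynomials of this form are called \textit{radial}. Since the coefficients $c_{\alpha\alpha}(f)$ are real, $f$ is radial exactly when $c_{\alpha\beta}(f) = 0$ for all $\alpha \neq \beta$.
\end{defn}

The map $g \mapsto g^*$ is an injective homomorphism of $\RR$-algebras. It doubles degrees, and $g^*$ is homogeneous exactly when $g$ is.

\begin{lemma}
\label{lem radial}
A nonconstant polynomial $g$ is irreducible over $\RR$ if and only if $g^*$ is.
\end{lemma}

\begin{proof}
A factorization of $g$ gives one of $g^*$. For the converse it suffices to show that real factors of a nonzero radial polynomial are radial. For real $f \neq 0$, let $\delta_j(f)$ be the largest value of $\alpha_j - \beta_j$ among the nonzero terms of \eqref{eqn expansion}. This is the degree of $f$ when $z_j$ has weight $1$, $\bar z_j$ has weight $-1$, and the other variables have weight $0$. As $\CC[z,\bar z]$ is a domain,
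\[
    \delta_j(f_1f_2) = \delta_j(f_1) + \delta_j(f_2).
\]
By the symmetry in \eqref{eqn expansion}, the values $\alpha_j - \beta_j$ occurring in $f$ form a set which is closed under negation. Hence $\delta_j(f) \geq 0$, and $f$ is radial exactly when $\delta_j(f) = 0$ for all $j$. So if $f_1f_2$ is radial, then so are $f_1$ and $f_2$.
\end{proof}

\begin{lemma}
\label{lem cancel}
Let $X$ be $\irr_{d,2m}$ or $\hirr_{d,2m}$, and let $X^{\mathrm{rad}} \subseteq X$ consist of the classes of radial polynomials. Then $\chi_c(X) = \chi_c(X^{\mathrm{rad}})$.
\end{lemma}

\begin{proof}
List the coefficient functions $c_{\alpha\beta}$ on $V_{d,2m}$ with $\alpha \neq \beta$ as $c_1, \ldots, c_s$. Setting them to zero one at a time gives a chain of closed subsets from $X$ down to $X^{\mathrm{rad}}$. By \eqref{eqn rules}, it is enough to prove that each successive difference
\[
    Z = \{[f] \in X : c_1(f) = \cdots = c_{\ell-1}(f) = 0,\ c_\ell(f) \neq 0\}
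\]
has $\chi_c(Z) = 0$.

Write $c_\ell = c_{\alpha\beta}$ and choose $j$ with $w := \alpha_j - \beta_j \neq 0$. Let $\rho_\theta$ be the substitution $z_j \mapsto e^{i\theta/w}z_j$, $\bar z_j \mapsto e^{-i\theta/w}\bar z_j$. This is a rotation of the real variables $(x_j, y_j)$, so it preserves $X$. It multiplies each coefficient in \eqref{eqn expansion} by a nonzero constant, so it preserves $Z$. Moreover $c_\ell(\rho_\theta f) = e^{i\theta}c_\ell(f)$.

Let $Y \subseteq Z$ be the closed subset on which $c_\ell(f)$ is real. For $[f] \in Z \setminus Y$ there is a unique $\theta \in (0,\pi)$ which makes $e^{-i\theta}c_\ell(f)$ real. This angle is unchanged when $f$ is multiplied by a nonzero real number, and it varies continuously with $[f]$. Therefore
\[
    (0,\pi) \times Y \longrightarrow Z \setminus Y, \qquad (\theta, [f]) \longmapsto [\rho_\theta f]
\]
is a homeomorphism, with inverse $[f] \mapsto (\theta, [\rho_{-\theta}f])$. Now \eqref{eqn rules} gives $\chi_c(Z) = \chi_c(Y) - \chi_c(Y) = 0$.
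\end{proof}

\begin{proof}[Proof of Theorem \ref{thm halving intro}]
The map $g \mapsto g^*$ is a linear isomorphism from $V_{\lfloor d/2\rfloor, m}$ onto the radial polynomials in $V_{d,2m}$. By Lemma \ref{lem radial} it induces homeomorphisms
\[
    \irr_{d/2,m} \cong \irr_{d,2m}^{\mathrm{rad}} \qquad\text{and}\qquad \hirr_{d/2,m} \cong \hirr_{d,2m}^{\mathrm{rad}},
\]
where all four spaces are empty if $d$ is odd. The theorem now follows from Lemma \ref{lem cancel}.
\end{proof}

\section{Conclusion}
\label{sec conclusion}

It remains to apply the halving theorem once for each binary digit of $n$. To treat all degrees together, put
\[
    F_n(t) := \sum_{d \geq 1} \chi_c(\irr_{d,n})\,t^d.
\]

\begin{proof}[Proof of Theorem \ref{thm main intro}]
Homogenization $f \mapsto x_0^d f(x_1/x_0, \ldots, x_n/x_0)$ is a linear isomorphism from $V_{d,n}$ onto the forms of degree $d$ in $n+1$ variables. It matches the polynomials of degree exactly $d$ with the forms not divisible by $x_0$. On these it preserves and reflects irreducibility, because factors of forms are forms. Up to scalars, the only irreducible form divisible by $x_0$ is $x_0$ itself. Thus $\irr_{d,n} \cong \hirr_{d,n+1}$ for $d > 1$, while $\irr_{1,n}$ is the complement of one point in $\hirr_{1,n+1}$. Hence
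\[
    \sum_{d \geq 1} \chi_c(\hirr_{d,n+1})\,t^d = F_n(t) + t.
\]
The first identity of Theorem \ref{thm halving intro}, and the second with $m+1$ in place of $m$, now read
\[
    F_{2m}(t) = F_m(t^2) \qquad\text{and}\qquad F_{2m+1}(t) + t = F_m(t^2) + t^2 \qquad (m \geq 0).
\]
There are no polynomials of positive degree in zero variables, so $F_0 = 0$. Induction on $n$ therefore shows that if $n = \sum_{k \in B} 2^k$ is the ordinary binary expansion, then
\[
    F_n(t) = \sum_{k \in B} \big(t^{2^{k+1}} - t^{2^k}\big).
\]
In the notation of \eqref{eqn balanced}, the set $B$ is the disjoint union of the runs $k_{2i-1} \leq k < k_{2i}$. The sum telescopes along each run, leaving
\[
    F_n(t) = \sum_{i=1}^r \big(t^{2^{k_{2i}}} - t^{2^{k_{2i-1}}}\big) = \sum_{k \geq 0} b_k\,t^{2^k}.
\]
Comparing coefficients of $t^d$ completes the proof.
\end{proof}

\end{document}
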